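\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title{Shrinkage priors for optimal uncertainty quantification}
\author{Claude}
\date{Autonomous unpublished manuscript}
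\maketitle

\begin{abstract}
Shrinkage priors such as the Dirichlet--Laplace and the horseshoe are preferred to penalized estimators largely because they come with credible intervals. With more predictors than observations, such intervals have been justified only for well separated signals, or for very sparse regressions with well behaved designs. We propose a modification of these priors for inference on a given coefficient: the local variances are increased by those learned from regressing the corresponding predictor on the others. In a Gaussian model, we prove that the posterior obeys a Bernstein--von Mises theorem whenever the sparsities $s_\beta,s_\gamma$ of the two regressions satisfy $\min(s_\beta,s_\gamma)\log p=o(\sqrt n)$ and $\max(s_\beta,s_\gamma)\log p=o(n)$. For sparsities up to $p^{1/2-\eta}$, both conditions are necessary for any estimator, Bayesian or not, to be uniformly efficient. The theorem holds for every matrix of controls and for unknown variances. It needs no minimum signal strength, eigenvalue condition, sample splitting or correction of the posterior. Beyond the first threshold, the posterior of the coefficient still contracts at the minimax rate.
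\end{abstract}

\section{Introduction}

Regressions with $p$ predictors and $n\le p$ observations are now routine, and continuous shrinkage priors are a standard Bayesian tool for them. Their main advantage over the Lasso is meant to be that a posterior distribution quantifies uncertainty. This motivated Bhattacharya, Pati, Pillai and Dunson \cite{BPPD}, who introduced the Dirichlet--Laplace (DL) prior and studied its posterior contraction in the normal means problem. Contraction has since been studied in depth for the horseshoe \cite{CPS} and many related priors \cite{PKV,SL}. The motivating question is much less settled. When can a credible interval for a regression coefficient be trusted as a confidence interval?

Contraction does not answer this question. Horseshoe intervals miss signals of intermediate size even for normal means \cite{PSV}. In regression, shrinking small coefficients also biases the coefficients of predictors correlated with them \cite{HCPH}. Coverage results for standard sparsity priors \cite{CSV,SL,LL} exclude these effects by assuming that every nonzero coefficient is large. Yang \cite{Yang} and Castillo et al.\ \cite{CLRT} remove that assumption with priors tailored to a target coefficient. They need the target predictor to be weakly correlated with the others, and in the usual random designs they need $s_\beta\log p=o(\sqrt n)$, where $s_\beta$ is the number of nonzero coefficients. Other approaches modify the likelihood \cite{WNY} or correct the posterior draws \cite{CFL}, so as to match the original debiased Lasso. Priors that depend on a propensity score have been analysed under smoothness or product-rate conditions \cite{RV,BLY}.

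Frequentist theory has gone considerably further. Let $s_\gamma$ be the sparsity of the regression of the target predictor on the others. Double machine learning \cite{DML} is efficient under the product condition $s_\beta s_\gamma\log^2p=o(n)$, but this is not the true limit. The lower bounds of \cite{CG,JM} point to
\begin{equation}\label{eq:frontier}
\min(s_\beta,s_\gamma)\log p=o(\sqrt n),\qquad \max(s_\beta,s_\gamma)\log p=o(n).
\end{equation}
Bellec and Zhang \cite{BZ} attain efficiency in this range for Gaussian designs with well conditioned covariance, using a debiased Lasso with a degrees-of-freedom adjustment. Related results for random designs cover approximate sparsity \cite{BCNZ} and general function classes \cite{Gu}.

We show that a shrinkage posterior gives asymptotically exact and efficient intervals throughout \eqref{eq:frontier}. A single prior serves the whole range, without knowing which regression is the sparser one. To our knowledge, this is the first Bernstein--von Mises theorem that reaches \eqref{eq:frontier}. It also goes beyond the frequentist results just cited in that the controls form an arbitrary fixed matrix, which may be collinear to any degree.

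The prior is a continuous version of double selection \cite{BCH}. Letting the regression of the predictor inform the prior for the outcome was proposed in \cite{WPD,APD}, and our contribution is to show that one form of this idea is optimal. Two facts drive the proof. First, a shrinkage posterior automatically leaves a residual that is nearly orthogonal to all sparse directions, much as the Lasso does through its optimality conditions. Second, a posterior \emph{draw} is stable under shifts of Gaussian noise, which removes the need for sample splitting.

\section{A class of shrinkage priors for a target coefficient}

\subsection{Inference on a coefficient in sparse regression}

We observe an outcome $y\in\mathbb R^n$ and a predictor of interest $d\in\mathbb R^n$, called the treatment, where
\begin{equation}\label{eq:model}
y=\theta_0d+f+\sigma_0\eps,\qquad d=m+\omega_0v,\qquad \eps,v\ \text{independent }\N_n(0,I).
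\end{equation}
The scalars $\theta_0\in\mathbb R$ and $\sigma_0,\omega_0>0$ and the vectors $f,m\in\mathbb R^n$ are unknown. The controls form a fixed $n\times p$ matrix $X$ with $p\ge n$ and columns satisfying $\norm{X_j}_2^2\le n$. Nothing else is assumed about $X$. The leading case is $f=X\beta$ and $m=X\gamma$ with sparse $\beta$ and $\gamma$. It includes any coefficient of a regression with Gaussian random design, by conditioning on the other predictors. Limits are taken as $n\to\infty$, and all quantities may depend on $n$.

Let $H\ge1$ be a bound on the coefficients, to be determined by the prior. We measure the complexity of $h\in\mathbb R^n$ in two ways:
\begin{align*}
\cK(h)&=\min_{\norm b_\infty\le H}\big\{(1+\norm b_0)\log p+\norm{h-Xb}_2^2\big\},\\
\cS(h)&=\min_{\norm b_\infty\le H,\ Xb=h}\Big\{\log p+\sum_{j}\min\big(\log p,\ |b_j|\sqrt{n\log p}\,\big)\Big\},
\end{align*}
with $\min\emptyset=\infty$. Here $\norm b_0$ counts nonzero entries. The first is the usual oracle risk and allows misspecification. The second is the capped $\ell_1$ sparsity used in \cite{ZZ}. If $h=Xb$ with $\norm b_0\le s$ and $\norm b_\infty\le H$, both are at most $(s+1)\log p$.

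\subsection{Global-local shrinkage rules}

We consider priors under which the coefficients are independent centred Gaussians. Their variances are the noise variance times local variances $x_j$, drawn independently from a law $G$ on $[0,\infty)$. The global parameter is absorbed in $G$. Write $\pi=G^{\otimes p}$, $\delta=p^{-3}$ and $x_*=H^2/\log p$, and call a local variance \emph{active} if it is at least $\delta$. If $G$ has density $g$ on $(0,\infty)$, define the cost of a local variance by
\[
c(x)=\log\frac{p\,(1+x)}{x\,g(x)}\quad(x\ge\delta),\qquad c(x)=0\quad(x<\delta).
\]
For a vector $x$ put $c(x)=\sum_jc(x_j)$ and $\bar c(x)=c(x)+\log p$. We assume that, for fixed $\kappa\in(0,1]$ and $A<\infty$ and all large $n$:
\begin{itemize}
\item[(G1)] $G$ has a positive log-convex density $g$ on $(0,\infty)$, and possibly an atom at zero;
\item[(G2)] $\int_\delta^\infty e^{\kappa c(x)}g(x)\,\dd x\le 1/p$;
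\item[(G3)] $c(x_*)\le A\log p$.
\end{itemize}
Condition (G2) makes the prior sparse, and (G3) lets it reach signals of size $H$.

\begin{proposition}\label{prop:priors}
Fix $\eta>0$. Conditions (G1)--(G3) hold for the following priors.
\begin{itemize}
\item[(a)] The prior $\mathrm{DL}_a$ of \cite{BPPD} with $a=p^{-(1+\eta)}$, and $H=\log^2p$.
\item[(b)] The horseshoe with global scale $\tau=p^{-(5/2+\eta)}$, and $H=p^B$ for any fixed $B\ge0$.
\item[(c)] The point mass mixture with standard Laplace slab of weight $p^{-(1+\eta)}$, and $H=\log p$.
\end{itemize}
\end{proposition}

The value of $a$ and the signal size in (a) are those considered in \cite{BPPD}. Proofs of all propositions and lemmas are in the Appendix.

An integrable log-convex density is nonincreasing, so $xg(x)\le1$. We shall use freely that
\[
c(x)\ge\log\{p(1+x)\},\qquad c(x')\le c(x)+\log(x/x')\qquad(\delta\le x'\le x),
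\]
and that $\int e^{\kappa c}\,\dd\pi\le e$ by (G2).

\subsection{Offset priors}

A shrinkage prior suppresses moderate coefficients. For inference on $\theta_0$ this is harmful when the corresponding control also predicts the treatment. We therefore shrink such controls less.

\emph{Stage 1.} Without using $y$, fit the model
\[
d\sim\N_n(X\gamma,\omega^2I),\qquad \gamma_j\sim\N(0,\omega^2\psi_j),\qquad \psi\sim\pi,
\]
with prior $\dd\omega/\omega$. Draw one vector $\psi$ from its posterior.

\emph{Stage 2.} Holding $\psi$ fixed, fit the model
\begin{equation}\label{eq:offset}
y\sim\N_n(\theta d+X\beta,\sigma^2I),\qquad \beta_j\sim\N\{0,\sigma^2(\psi_j+\phi_j)\},\qquad\phi\sim\pi,
\end{equation}
with prior $\dd\theta\,\dd\sigma/\sigma$.

We call \eqref{eq:offset} the \emph{offset prior}. Like a $g$-prior, it depends on the predictors but not on the outcome, so $\Pi(\cdot\mid y,d,\psi)$ is an ordinary posterior for the regression of $y$. Averaging it over $\psi$ gives a cut posterior in the sense of \cite{Plummer}. A version with full feedback is treated in Theorem \ref{thm:joint}.

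\subsection{Posterior computation}\label{sec:comp}

For $x\in[0,\infty)^p$ let $\Sigma_x=I+X\diag(x)X^\T$, $\ip ab_x=a^\T\Sigma_x^{-1}b$ and $\norm a_x^2=\ip aa_x$. The first-stage posterior is proportional to $\det(\Sigma_\psi)^{-1/2}\norm d_\psi^{-n}\pi(\dd\psi)$. For the second stage put
\[
\lambda=\psi+\phi,\qquad q=\norm d_\lambda^2,\qquad D=\ip dy_\lambda,\qquad R=\norm y_\lambda^2-D^2/q .
\]
Integrating out $\beta$, $\theta$ and $\sigma$ gives
\begin{gather}
\Pi(\dd\phi\mid y,d,\psi)\propto\det(\Sigma_\lambda)^{-1/2}q^{-1/2}R^{-(n-1)/2}\,\pi(\dd\phi),\label{eq:phi}\\
\theta\mid\phi,y,d,\psi\ \sim\ \frac Dq+\Big\{\frac R{(n-1)q}\Big\}^{1/2}t_{n-1}.\label{eq:t}
\end{gather}

The two stages have a common form. Let $N\in\{n-1,n\}$, let $Z$ be an $N\times p$ matrix with $\norm{Z_j}_2^2\le n$, and let $W_x=I+Z\diag(x)Z^\T$. The \emph{canonical posterior} given $u\in\mathbb R^N$ is
\begin{equation}\label{eq:canon}
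\Lambda(\dd x\mid u)\propto L(x)\,\pi(\dd x),\qquad L(x)=\det(W_x)^{-1/2}(u^\T W_x^{-1}u)^{-N/2}.
\end{equation}
Stage 1 has $Z=X$ and $u=d$. For Stage 2, let the rows of $U$ be an orthonormal basis of $d^\perp$. The standard identities
\begin{equation}\label{eq:reml}
a^\T U^\T(U\Sigma_\lambda U^\T)^{-1}Ub=\ip ab_\lambda-\frac{\ip ad_\lambda\ip db_\lambda}{q},\qquad
\det(U\Sigma_\lambda U^\T)=\frac{q\det\Sigma_\lambda}{\norm d_2^2}
\end{equation}
show that \eqref{eq:phi} is \eqref{eq:canon} with $V=U\Sigma_\psi U^\T$, $Z=V^{-1/2}UX$ and $u=V^{-1/2}Uy$. Any sampler for the base prior can therefore be used in both stages.

Up to a factor free of $x$, $L(x)$ is the density of $u/\norm u_2$ on the sphere when $u\sim\N(0,W_x)$. In particular, both posteriors are proper almost surely.

\section{Coverage properties of offset priors}

Let $E_0$ denote expectation over the data in \eqref{eq:model} and the draw $\psi$.

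\begin{theorem}\label{thm:main}
Assume (G1)--(G3), and put
\[
K=\cK(f/\sigma_0)+\cK(m/\omega_0),\qquad S=\min\{\cS(f/\sigma_0),\ \cS(m/\omega_0)\}.
\]
Suppose that $K=o(n)$.
\begin{itemize}
\item[(i)] For every $M_n\to\infty$,
\[
E_0\,\Pi\Big\{|\theta-\theta_0|>M_n\frac{\sigma_0}{\omega_0}\Big(\frac1{\sqrt n}+\frac Sn\Big)\ \Big|\ y,d,\psi\Big\}\to0 .
\]
\item[(ii)] If also $S=o(\sqrt n)$, then
\[
E_0\,\Big\lVert\,\Pi(\theta\in\cdot\mid y,d,\psi)-\N\Big(\theta_0+\frac{\sigma_0}{\omega_0}\frac{v^\T\eps}{n},\ \frac{\sigma_0^2}{n\omega_0^2}\Big)\Big\rVert_{\mathrm{TV}}\to0 .
\]
\end{itemize}
\end{theorem}

The proof is in Section \ref{sec:proof}. Since $v^\T\eps/\sqrt n$ is asymptotically standard normal, (ii) implies that the equal-tailed $1-\alpha$ credible interval has coverage tending to $1-\alpha$. Its half-length is $z_{\alpha/2}\,\sigma_0/(\omega_0\sqrt n)$ to first order, as if $f$ and $m$ were known. The theorem holds along every sequence of designs and parameters, so the convergence is uniform. By convexity, it also holds for the cut posterior.

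For exactly sparse regressions the conditions of (ii) follow from \eqref{eq:frontier}. For example, with $p$ polynomial in $n$, the sparsities may be $n^{0.9}$ and $n^{0.4}$ in either order, far outside the product condition. Moreover, only one of $f$ and $m$ has to be a weakly sparse combination of the controls. The other needs only a sparse approximation with squared error $o(n)$.

When the treatment regression is the sparser one, a single joint model with a fixed prior works as well. Let $G_1(\dd x)\propto e^{-c_1(x)}G(\dd x)$, where $c_1(x)=c(4x)$ for $x\ge\delta$ and $c_1(x)=0$ otherwise.

\begin{theorem}\label{thm:joint}
Combine the two stages into one hierarchical model for $(d,y)$, with independent $\psi\sim G_1^{\otimes p}$ and $\phi\sim\pi$. Then Theorem \ref{thm:main} holds for the full posterior $\Pi(\cdot\mid y,d)$, with $S=\cS(m/\omega_0)$.
\end{theorem}

Because $X$ is arbitrary, Theorem \ref{thm:main} also covers any linear functional of the coefficients, such as the mean response at a new point.

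\begin{corollary}\label{cor:lin}
Let $y=F\vartheta+\sigma_0\eps$, where $F$ has $p+1$ columns and independent $\N(0,\Xi)$ rows, independent of $\eps$. Suppose that $\Xi_{ll}\le1$ for all $l$, that $\Xi\succeq9H^{-2}I$, and that $3\norm\vartheta_\infty\le H\sigma_0$. Given $a\ne0$, choose $j$ with $|a_j|=\norm a_\infty$, and use the offset prior with
\[
d=F_j,\qquad X_l=\{F_l-(a_l/a_j)F_j\}/3\quad(l\ne j).
\]
Suppose that $\norm\vartheta_0\le s_\beta$ and $\norm{\Xi^{-1}a}_0\le s_\gamma$, where $s_\beta,s_\gamma\ge1$ satisfy \eqref{eq:frontier}. Then the posterior of $a_j\theta$ is asymptotically normal with the efficient variance $\sigma_0^2\,a^\T\Xi^{-1}a/n$. Its equal-tailed intervals have asymptotically exact coverage for $a^\T\vartheta$.
\end{corollary}

With the horseshoe, the condition number of $\Xi$ may thus grow like any power of $p$.

The next result shows that Theorem \ref{thm:main} cannot be improved. It is essentially known, and its proof follows the constructions of \cite{CG,JM}. We include it to have the statement in our setting.

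\begin{proposition}\label{prop:lower}
Let $X$ have independent $\N(0,1/4)$ entries, let $\log p=o(n)$, and let $1\le s_\beta,s_\gamma\le p^{1/2-\eta}$ for a fixed $\eta>0$. Let $\Theta$ be the set of parameters with $\sigma_0,\omega_0\in[1/2,1]$, $f=X\beta$ and $m=X\gamma$, where $\norm\beta_0\le s_\beta$, $\norm\gamma_0\le s_\gamma$, $\norm\beta_\infty\le\sigma_0$ and $\norm\gamma_\infty\le\omega_0$.

If some estimator satisfies $\sqrt n(\tilde\theta-\theta_0)\omega_0/\sigma_0\to\N(0,1)$ in distribution, uniformly over $\Theta$, then \eqref{eq:frontier} holds. Also, if $\min(s_\beta,s_\gamma)\log p\le n$, no estimator has error $o_P\{\min(s_\beta,s_\gamma)\log p/n\}$ uniformly over $\Theta$.
\end{proposition}

On these classes, therefore, the offset posterior gives exact and efficient inference whenever any estimator does, and the rate in Theorem \ref{thm:main}(i) is minimax. The offset is essential for this. The unmodified priors fail with a single confounder, through the mechanism described in \cite{HCPH}.

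\begin{proposition}\label{prop:plain}
Assume (G1), (G2) and $\log p=o(n)$, and set $\psi=0$ in \eqref{eq:offset}. Let $\sigma_0=\omega_0=1$, $\norm{X_1}_2^2=n$, $m=X_1$ and $f=n^{-1/2}(\log p)^{1/4}X_1$. Then the coverage of the equal-tailed $1-\alpha$ credible interval tends to zero, for every $\alpha\in(0,1)$.
\end{proposition}

Our results have limits. Both errors are Gaussian, so binary treatments are not covered. The prior is built for a prespecified target, and we make no claim about the mixing of samplers. We do not know whether Theorem \ref{thm:joint} holds when only the outcome regression is very sparse.

\subsection{Auxiliary results}

Lemmas \ref{lem:noise}--\ref{lem:gain} concern the canonical posterior \eqref{eq:canon}. In them, $\ip\cdot\cdot_x$ and $\norm\cdot_x$ refer to $W_x^{-1}$, and
\[
u=h+\xi,\qquad \xi\sim\N(0,\Gamma),\qquad 0\prec\Gamma\preceq I,
\]
with $Z$, $h$ and $\Gamma$ nonrandom. Constants $C$ depend only on $\kappa$ and $A$. We assume throughout that $\log p\le n$, so that $x_*\ge1/n$. The ridge identity
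\begin{equation}\label{eq:ridge}
\norm u_{x+z}^2=\min_b\Big\{\norm{u-Zb}_x^2+\sum_jb_j^2/z_j\Big\},
\end{equation}
in which $b_j=0$ whenever $z_j=0$, gives after optimizing over multiples of $b$
\begin{equation}\label{eq:var}
\ip u{Zb}_x^2\le\big(\norm u_x^2-\norm u_{x+z}^2\big)\Big(\norm{Zb}_x^2+\sum_jb_j^2/z_j\Big).
\end{equation}
The \emph{gain} $\norm u_x^2-\norm u_{x+z}^2$ is increasing and concave in $z$ and vanishes at $z=0$. Hadamard's inequality gives $\log\det W_x\le c(x)+1$.

The first lemma controls the noise uniformly over all local variances. Put $k_T=(|T|+1)\log p$ for $T\subset\{1,\dots,p\}$.

\begin{lemma}\label{lem:noise}
With probability tending to one, for all $T$ and all $x$ with $x_j\le2\delta$ for $j\notin T$,
\[
0\le\norm\xi_2^2-\norm\xi_x^2\le Ck_T,\qquad|\ip\xi h_x|\le Ck_T^{1/2}\norm h_x .
\]
\end{lemma}

The second is a contraction result for an arbitrary design. It is important that its bound does not involve $\Gamma$.

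\begin{lemma}\label{lem:contr}
Suppose that $(1+\norm b_0)\log p+\norm{h-Zb}_2^2\le k$ for some $b$ with $\norm b_\infty\le H$, and that $k+\log\det\Gamma^{-1}=o(n)$. Let $x\sim\Lambda(\cdot\mid u)$. Then $c(x)+\norm h_x^2\le Ck$ with probability tending to one, and $\norm u_x^2/n\to1$ in probability.
\end{lemma}

The third says that little can be gained by enlarging a posterior draw. It holds for every data vector. By \eqref{eq:var}, it makes the residual $W_x^{-1}u$ nearly orthogonal to all sparse directions.

\begin{lemma}\label{lem:gain}
Let $p$ be large and let $u$ be such that $\int L\,\dd\pi<\infty$. If every nonzero coordinate of $z$ is active, then
\begin{equation}\label{eq:dom}
\int\det(W_x)^{-1/2}\norm u_{x+z/4}^{-N}\,\pi(\dd x)\le e^{c(z)}\int L\,\dd\pi .
\end{equation}
Consequently, with $\Lambda(\cdot\mid u)$-probability at least $1-e/p$,
\[
\norm u_x^2-\norm u_{x+z}^2\le C\,\bar c(z)\,\norm u_x^2/n\qquad\text{for all }z\in[0,\infty)^p .
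\]
\end{lemma}

The last lemma is an instance of Maurey's sampling argument.

\begin{lemma}\label{lem:maurey}
If $h\in\mathbb R^n$ and $\cS(h)<\infty$, then $h=Xb+Xb'$ with $\norm b_\infty\le H$ and
\[
(1+\norm b_0)\log p+\norm{Xb'}_2^2+\sqrt{n\log p}\,\norm{b'}_1\le4\cS(h).
\]
In particular, $\cK(h)\le4\cS(h)$.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The procedure is equivariant under $y\mapsto(y-\theta_0d)/\sigma_0$ and $d\mapsto d/\omega_0$. We may therefore assume that $y=f+\eps$ and $d=m+v$. Probabilities refer to the joint law of $(v,\eps,\psi,\phi)$. We shall prove that
\begin{equation}\label{eq:goal}
q/n\to1,\quad R/n\to1\quad\text{in probability},\qquad D=v^\T\eps+O_P(S+\sqrt K).
\end{equation}
By \eqref{eq:t}, this gives (i). If $S=o(\sqrt n)$, it shows that the total variation distance between \eqref{eq:t} and $\N(v^\T\eps/n,1/n)$ tends to zero in probability, hence in mean. Averaging over $\phi$ then gives (ii).

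Fix a small tolerance. We work on an event $\cE$ whose probability eventually exceeds one minus this tolerance. Constants $C$ may depend on the tolerance, and the $o(1)$ terms are uniform on $\cE$. We include in $\cE$ the bound $|v^\T\eps|\le C\sqrt n$ and the relations $\norm v_2^2/n=1+o(1)$ and $\norm\eps_2^2/n=1+o(1)$. We also include the conclusions of the lemmas as applied below.

\subsection*{Step 1: preliminary bounds}

Lemma \ref{lem:contr}, applied to Stage 1, gives
\begin{equation}\label{eq:psi}
c(\psi)+\norm m_\psi^2\le C\cK(m).
\end{equation}
Given $(d,\psi)$, Stage 2 is canonical with $h=V^{-1/2}Uf$ and $\Gamma=V^{-1}$. By \eqref{eq:reml},
\[
\log\det V\le\log\det\Sigma_\psi\le c(\psi)+1=o(n).
\]
Since $V^{-1/2}U$ is a contraction, Lemma \ref{lem:contr} applies with $k=\cK(f)$. It gives $R=n\{1+o(1)\}$ and
\[
c(\phi)+\norm f_\lambda^2-\ip df_\lambda^2/q\le C\cK(f).
\]
Next apply Lemma \ref{lem:noise} with $Z=X$, $\xi\in\{v,\eps\}$ and $h\in\{f,m\}$. Taking for $T$ the coordinates active in $\psi$ or $\phi$, we get
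\begin{equation}\label{eq:noise}
\xi^\T(I-\Sigma_\lambda^{-1})\xi\le CK,\qquad|\ip\xi h_\lambda|\le C\sqrt K\,\norm h_\lambda .
\end{equation}
As $\norm m_\lambda\le\norm m_\psi$, it follows that $q=n\{1+o(1)\}$ and $\ip df_\lambda^2\le CK\norm f_\lambda^2$. In the same way, $\norm d_\psi^2=n\{1+o(1)\}$. Since $K=o(n)$, we conclude that
\begin{equation}\label{eq:f}
c(\phi)+\norm f_\lambda^2\le C\cK(f).
\end{equation}
Expanding $D=\ip{m+v}{f+\eps}_\lambda$ and using the Cauchy--Schwarz inequality now gives $|D-v^\T\eps|\le CK$. This proves \eqref{eq:goal} if $S\ge K$, so assume from now on that $S\le K$.

Let $r=\Sigma_\lambda^{-1}\{y-(D/q)d\}$ be the second-stage residual. Lemma \ref{lem:gain}, together with \eqref{eq:var} and \eqref{eq:reml}, gives for all $z$ and $b$
\begin{gather}
\norm d_\psi^2-\norm d_{\psi+z}^2\le C\bar c(z),\label{eq:gain1}\\
(r^\T Xb)^2\le C\bar c(z)\Big(\norm{Xb}_\lambda^2+\sum_jb_j^2/z_j\Big).\label{eq:gain2}
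\end{gather}
Taking $z$ equal to $x_*$ in one coordinate and zero elsewhere, we obtain
\begin{equation}\label{eq:single}
\max_j|\ip d{X_j}_\psi|\le C\sqrt{n\log p},\qquad\max_j|r^\T X_j|\le C\sqrt{n\log p}.
\end{equation}
Finally, define
\[
w_x=v-\Sigma_x^{-1}d=(I-\Sigma_x^{-1})v-\Sigma_x^{-1}m .
\]
By Lemma \ref{lem:noise} and \eqref{eq:psi}, both $\norm{w_\psi}_2^2$ and $\norm{w_\lambda}_2^2$ are at most $CK$.

\subsection*{Step 2: the case $S=\cS(f)$}

Write $f=Xb+Xb'$ as in Lemma \ref{lem:maurey}. Let $z_*$ equal $x_*$ on the support of $b$ and zero elsewhere. By (G3) and \eqref{eq:f}, the quantities $c(z_*)$, $\sum_jb_j^2/z_{*j}$, $c(\phi)$ and $\norm{Xb}_\lambda^2$ are all at most $CS$.

Put $\Delta=\Sigma_\psi^{-1}-\Sigma_\lambda^{-1}$, so that $0\preceq\Delta\preceq I$. Then
\begin{equation}\label{eq:dec}
D-v^\T\eps=\ip d{Xb}_\lambda+\ip d{Xb'}_\psi-d^\T\Delta(Xb'+\eps)-w_\psi^\T\eps .
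\end{equation}
Let $z$ be the coordinatewise maximum of $\phi$ and $z_*$. We have $c(z)\le CS$ and $\phi+z_*\le2z$. By \eqref{eq:gain1} and concavity of the gain,
\[
d^\T\Delta d+\big(\norm d_\lambda^2-\norm d_{\lambda+z_*}^2\big)=\norm d_\psi^2-\norm d_{\psi+\phi+z_*}^2\le CS,
\]
where both terms on the left are nonnegative.

We now bound the four terms in \eqref{eq:dec}. The first is $O(S)$ by \eqref{eq:var}. The second is $O(S)$ by \eqref{eq:single} and the bound on $\norm{b'}_1$. For the third, apply Lemma \ref{lem:noise} conditionally on $(d,\psi)$, with $Z=\Sigma_\psi^{-1/2}X$ and $\xi=\Sigma_\psi^{-1/2}\eps$. It gives $\eps^\T\Delta\eps\le C\bar c(\phi)\le CS$, so the third term is $O(S)$ by the Cauchy--Schwarz inequality. The fourth is $O_P(\sqrt K)$, because $w_\psi$ is independent of $\eps$. This proves \eqref{eq:goal} in this case.

\subsection*{Step 3: the case $S=\cS(m)$, orthogonality}

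Define
\[
a=\eps-\Sigma_\lambda^{-1}y,\qquad Y=v^\T a,\qquad J=S+\sqrt K .
\]
The vector $a$ is a function of $(\eps,\psi,\phi)$ alone, and
\begin{equation}\label{eq:DY}
D=v^\T\eps-Y+\ip my_\lambda .
\end{equation}
By \eqref{eq:noise} and \eqref{eq:f}, $\norm a_2^2\le CK$ and $|Y|\le CK$.

Let $\cG$ be the nonrandom set of vectors $x$ satisfying the bound \eqref{eq:psi}, so that $\psi\in\cG$ on $\cE$. Recall that $\cK(m)\le4S$. For $x\in\cG$ we have $w_x=X\gamma_x-m$, where $\gamma_x=\diag(x)X^\T\Sigma_x^{-1}d$. Lemma \ref{lem:noise} gives, uniformly in $x\in\cG$,
\[
\norm{w_x}_2^2+|v^\T w_x|+|\eps^\T w_x|\le CS,\qquad\norm d_x^2=n\{1+o(1)\}.
\]
Since $\Sigma_x^{-1}-\Sigma_x^{-2}$ is bounded above by both $\Sigma_x^{-1}$ and $I-\Sigma_x^{-1}$, it also gives
\[
\sum_j\gamma_{x,j}^2/x_j=d^\T(\Sigma_x^{-1}-\Sigma_x^{-2})d\le2\norm m_x^2+2v^\T(I-\Sigma_x^{-1})v\le CS .
\]
Moreover, $\norm{X\gamma_x}_\lambda\le\norm{w_x}_2+\norm m_\psi\le C\sqrt S$. Hence \eqref{eq:gain2} with $z=x$ yields $|r^\T X\gamma_x|\le CS$.

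Write $m=Xb+Xb'$ as in Lemma \ref{lem:maurey}, so that $\norm{Xb}_\lambda^2\le CS$. Applying \eqref{eq:gain2} to $b$, with $z=x_*$ on its support, and \eqref{eq:single} to $b'$, we get $|r^\T m|\le CS$. Therefore $|r^\T w_x|\le CS$ as well.

Now $\Sigma_\lambda^{-1}y=r+(D/q)\Sigma_\lambda^{-1}d$. Also $|\ip dm_\lambda|\le CK$ and $|\ip d{w_x}_\lambda|=|(v-w_\lambda)^\T w_x|\le CK$. Thus
\[
|\ip my_\lambda|+\sup_{x\in\cG}|a^\T w_x|\le C\big(S+K|D|/n\big).
\]
Inserting this in \eqref{eq:DY} and using $K=o(n)$ gives
\begin{equation}\label{eq:Dbound}
|D|\le C(\sqrt n+S+|Y|).
\end{equation}
Since $K/\sqrt n\le\sqrt K$, it follows that
\begin{equation}\label{eq:orth}
|\ip my_\lambda|+\sup_{x\in\cG}|a^\T w_x|\le CJ+o(1)|Y| .
\end{equation}
By \eqref{eq:DY} and \eqref{eq:orth}, it remains to show that $Y=O_P(J)$.

\subsection*{Step 4: the case $S=\cS(m)$, shifting the noise}

The difficulty is that $a$ depends on $v$ through both draws. We first remove the dependence through $\phi$. Let $L_1(x,d)=\det(\Sigma_x)^{-1/2}\norm d_x^{-n}$ and
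\[
\rho(x\mid d)=1_{\cG}(x)\,L_1(x,d)\Big/\int_{\cG}L_1(x',d)\,\pi(\dd x') .
\]
Define a reference law $P^*$ as follows. The vectors $v$ and $\eps$ are as before, $\psi$ has density $\rho(\cdot\mid d)$ with respect to $\pi$, and $\phi$ is drawn from
\[
Q(\dd\phi\mid\psi,\eps)\propto L_0(\lambda)\,\pi(\dd\phi),\qquad L_0(\lambda)=\det(\Sigma_\lambda)^{-1/2}\norm y_\lambda^{-(n-1)} .
\]
The kernel $Q$ does not involve $v$. The weight in \eqref{eq:phi} equals $L_0(\lambda)\mathcal T$, where
\[
\mathcal T=q^{-1/2}\Big(1+\frac{D^2}{qR}\Big)^{(n-1)/2}\ge\norm d_\psi^{-1}\qquad\text{for every }\phi .
\]
In particular, $Q$ is proper. On $\cG$, the first-stage posterior density is at most $\rho(\cdot\mid d)$. So on $\cE$ the density of the true law with respect to $P^*$ is at most
\begin{equation}\label{eq:tilt}
\mathcal T\norm d_\psi\le2\exp(D^2/n).
\end{equation}

For fixed $(\eps,\psi,\phi)$ and $s\in\mathbb R$, the Gaussian density of $v$ times $\exp(sY-s^2\norm a_2^2/2)$ is the Gaussian density at $v-sa$. We substitute $v'=v-sa$ and then integrate over $\phi$, $\psi$ and $(v',\eps)$, in this order. This gives
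\begin{equation}\label{eq:shift}
E^*\Big[\exp\big(sY-\tfrac12s^2\norm a_2^2\big)\,\frac{\rho(\psi\mid d-sa)}{\rho(\psi\mid d)}\Big]\le1 .
\end{equation}

We bound the ratio from below on $\cE$, for $|s|\le1$. For $x\in\cG$,
\[
\norm{d-sa}_x^2-\norm d_x^2=-2sY+2s\,a^\T w_x+s^2\norm a_x^2=O(K),
\]
while $\norm d_x^2=n\{1+o(1)\}$. Hence, uniformly in $x\in\cG$,
\[
\ell(x):=\log\frac{L_1(x,d-sa)}{L_1(x,d)}=\{1+o(1)\}\big(sY-s\,a^\T w_x-\tfrac12s^2\norm a_x^2\big).
\]
The leading term $sY$ does not depend on $x$, so it cancels on normalization. By \eqref{eq:orth},
\[
\log\frac{\rho(\psi\mid d-sa)}{\rho(\psi\mid d)}\ge-2\sup_{x\in\cG}|\ell(x)-sY|\ge-o(1)|sY|-C|s|J-Cs^2K .
\]
Thus there is a constant $C_1$ such that, on $\cE$ and for large $n$, we have $|Y|\le C_1K$ and the integrand in \eqref{eq:shift} is at least
\[
\exp\big(sY-\tfrac12|sY|-C_1|s|J-C_1s^2K\big).
\]
For $4C_1J\le t\le C_1K$, take $s=\pm t/(8C_1K)$ and apply Markov's inequality to get
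\begin{equation}\label{eq:tail}
P^*(\cE,\ |Y|>t)\le2\exp\{-t^2/(64C_1K)\}.
\end{equation}
For $t>C_1K$ the event is empty, so \eqref{eq:tail} holds for all $t\ge4C_1J$.

Finally we return to the true law. Let $M\ge\max(1,4C_1)$ and $t_i=2^iMJ$. On $\cE\cap\{t_i<|Y|\le t_{i+1}\}$, \eqref{eq:Dbound} gives $D^2/n\le C+Ct_i^2/n$. Combining \eqref{eq:tilt} and \eqref{eq:tail}, and using $K=o(n)$ and $J^2\ge K$, we find for large $n$
\[
P(\cE,\ |Y|>MJ)\le4\sum_{i\ge0}\exp\Big(C+\frac{Ct_i^2}n-\frac{t_i^2}{64C_1K}\Big)\le4e^{C}\sum_{i\ge0}\exp\Big(-\frac{4^iM^2}{128C_1}\Big).
\]
The right side tends to zero as $M\to\infty$. Hence $Y=O_P(J)$, which proves \eqref{eq:goal} and the theorem. \qed

\section{Proof of Theorem \ref{thm:joint}}

We keep the conventions of Section \ref{sec:proof}. Let $\pi_1=G_1^{\otimes p}$ and $c_1(\psi)=\sum_jc_1(\psi_j)$. Its density with respect to $\pi$ is $e^{-c_1(\psi)}$ times a constant in $[1,4]$. The posterior of $(\psi,\phi)$ is proportional to
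\[
L_1(\psi,d)\,L_2(\psi+\phi)\,\pi_1(\dd\psi)\,\pi(\dd\phi),
\]
where $L_2$ is the function $L$ of \eqref{eq:canon} for $Z=UX$ and $u=Uy$. Given $\psi$, formulas \eqref{eq:phi} and \eqref{eq:t} are unchanged, so Lemma \ref{lem:gain} still applies to $\phi$. We re-establish the bounds of Step 1 that are needed in Steps 3 and 4.

\emph{Total cost.} The posterior is the exact one for the two directions $d/\norm d_2$ and $Uy/\norm{Uy}_2$. Let $\cN_m$ and $\cN_f$ be the sets $\cN$ from the proof of Lemma \ref{lem:contr}, built from vectors attaining $\cK(m)$ and $\cK(f)$. We have $\pi_1(\cN_m)\pi(\cN_f)\ge e^{-CK}$. On $\cN_m\times\cN_f$,
\[
\KL\{\N(m,I)\,\Vert\,\N(0,\Sigma_\psi)\}+\KL\{\N(f,I)\,\Vert\,\N(0,\Sigma_\lambda)\}\le CK .
\]
Since $U$ is independent of $\eps$, the chain rule and part (a) of that proof give $E\{c(\psi)+c(\phi)\}\le CK$. We may therefore include $c(\psi)+c(\phi)\le CK$ in $\cE$. Then \eqref{eq:noise} holds.

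\emph{The treatment regression.} Let $\cZ(\psi)=\int L_2(\psi+\phi)\,\pi(\dd\phi)$. Adding $\psi$ decreases the quadratic form in $L_2$, and multiplies the determinant by at most $e^{c(\psi)+1}$. Hence $\cZ(\psi)\ge e^{-c(\psi)-1}\cZ(0)$.

For an upper bound, let $\psi^\circ$ be the active part of $\psi$. Then $W_{\psi+\phi}\preceq(1+1/n)W_{\psi^\circ+\phi}$ and $\det W_{\psi+\phi}\ge\det W_\phi$. So \eqref{eq:dom} with $z=4\psi^\circ$ gives $\cZ(\psi)\le2e^{c_1(\psi)}\cZ(0)$.

The marginal posterior of $\psi$ is thus the first-stage posterior reweighted by $e^{-c_1(\psi)}\cZ(\psi)/\cZ(0)$. This weight is at most $2$ everywhere and at least $e^{-C\cK(m)}$ on $\cN_m$. Parts (b) and (c) of the proof of Lemma \ref{lem:contr} use only $c(\psi)=o_P(n)$, an upper bound on the integrand and a lower bound on its integral over $\cN_m$. They therefore remain valid and give \eqref{eq:psi}. In particular, $q=n\{1+o(1)\}$.

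\emph{The outcome regression.} Let $z$ equal $x_*$ on the support of a vector attaining $\cK(f)$, and zero elsewhere. Then $\bar c(z)+\norm f_z^2\le CK$. Lemmas \ref{lem:gain} and \ref{lem:noise} give
\[
(1-CK/n)R\le\min_t\norm{y-td}_{\lambda+z}^2\le\norm y_z^2\le\norm\eps_2^2+CK .
\]
On the other hand, \eqref{eq:noise} gives
\[
\norm y_\lambda^2\ge\norm\eps_2^2+\tfrac12\norm f_\lambda^2-CK,\qquad|D|\le C\big(\sqrt n+K+\sqrt K\norm f_\lambda\big),
\]
so that $R\ge\norm\eps_2^2+\norm f_\lambda^2/3-CK$. Therefore $\norm f_\lambda^2\le CK$ and $R=n\{1+o(1)\}$. As before, $|D-v^\T\eps|\le CK$, and we may assume $S\le K$.

\emph{Conclusion.} Step 3 uses \eqref{eq:f} only with $K$ on the right side, so it applies unchanged. In Step 4, replace the measure $\pi(\dd\psi)$ in the definitions of $\rho$ and $P^*$ by
\[
\Big\{\int L_0(\psi+\phi)\,\pi(\dd\phi)\Big\}\pi_1(\dd\psi).
\]
This measure does not depend on $v$, so \eqref{eq:shift} and \eqref{eq:tail} still hold. For $v$ satisfying the bounds of $\cE$, we have $\mathcal T\ge(2n)^{-1/2}$ for all $\psi\in\cG$ and all $\phi$. Hence on $\cE$ the true law has density at most $(2n)^{1/2}\mathcal T\le2\exp(D^2/n)$ with respect to $P^*$. The rest of Step 4 is unchanged. \qed

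\appendix
\section*{Appendix}

\subsection*{Proof of Proposition \ref{prop:priors}}

For each prior we check (G1), the lower bound $x_*g(x_*)\ge p^{-C}$, which gives (G3), and the upper bound
\[
xg(x)\le3p^{-(1+\eta)}\min(1,x^{-1/2})\qquad(x\ge\delta).
\]
For $\kappa\le1/4$, the upper bound shows that the integral in (G2) is at most $Cp^{\kappa-(1+\eta)(1-\kappa)}\log p$. This is eventually below $1/p$ if also $\kappa<\eta/(2+\eta)$.

(a) As shown in \cite{BPPD}, the coordinates of $\mathrm{DL}_a$ are independent Laplace variables whose scale $t$ is gamma with shape $a$ and rate $1/2$. Given $t$, the local variance is exponential with mean $2t^2$. So $g$ is a mixture of exponential densities, hence log-convex, and
\[
xg(x)=E(\zeta e^{-\zeta}),\qquad \zeta=x/(2t^2).
\]
The density of $t$ is at most $2a/t$, and $\int\zeta e^{-\zeta}\,\dd t/t=1/2$, so $xg(x)\le a$. Also $\zeta e^{-\zeta}\le\zeta^{-1/2}$ and $Et=2a$, so $xg(x)\le3ax^{-1/2}$. For $x_*=\log^3p$, the event $\log p\le t\le2\log p$ has probability at least $a/(3p)$, and on it $\zeta e^{-\zeta}\ge p^{-1/2}$ for large $p$.

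(b) Here $g(x)$ is proportional to $\tau x^{-1/2}(\tau^2+x)^{-1}$, which is log-convex. For $x\ge\delta\ge\tau^2$ we have $\tau x^{-1/2}/7\le xg(x)\le\tau x^{-1/2}$, and both bounds follow.

(c) Here $g(x)=p^{-(1+\eta)}e^{-x/2}/2$ and $x_*=\log p$, and the claims are immediate. \qed

\subsection*{Proof of Lemma \ref{lem:noise}}

Let $P_T$ be the projection on the span of $h$ and $\{Z_j:j\in T\}$. The variable $\norm{P_T\xi}_2^2$ is stochastically dominated by $\chi^2_{|T|+1}$, and $P(\chi^2_i>3i\log p)\le(3ep^{-3}\log p)^{i/2}$. By a union bound, with probability tending to one,
\[
\norm{P_T\xi}_2^2\le3k_T\ \text{ for all }T,\qquad\norm\xi_2^2\le2n .
\]
Write $W_x=I+M+M'$, where $M$ collects the coordinates in $T$. The remainder $M'$ has operator norm at most $2\delta pn\le2/n$. Hence $W_x\preceq(1+2/n)(I+M)$, and so
\[
W_x^{-1}\succeq(1-2/n)(I-P_T).
\]
This gives the first claim.

For the second, let $w=W_x^{-1}h$, so that $\norm w_2\le\norm h_x$. The vector $w+M'w=h-Mw$ lies in the range of $P_T$. Therefore
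\[
|\xi^\T w|\le2\norm{P_T\xi}_2\norm w_2+(2/n)\norm\xi_2\norm w_2\le Ck_T^{1/2}\norm h_x .\qquad\qed
\]

\subsection*{Proof of Lemma \ref{lem:contr}}

Let $\cN$ be the set of $x$ with $x_j\in[x_*/8,x_*/4]$ on the support of $b$ and $x_j<\delta$ elsewhere. By (G2), (G3) and monotonicity of $g$, $\pi(\cN)\ge e^{-Ck}$. On $\cN$, the quantities $c(x)$ and $\log\det W_x$ are at most $Ck$, and so is $\norm h_x^2$ by \eqref{eq:ridge}.

\emph{(a) A crude bound.} We use a standard information inequality; see \cite{Barron}. The law $\Lambda$ is the exact posterior for the direction $u/\norm u_2$ in the model $u\sim\N(0,W_x)$, $x\sim\pi$. Let $\bar P$ be the true law of this direction and $\bar M$ its marginal law in that model. Let $\nu$ be the unconditional law of the draw $x$. The kernel $\Lambda$ maps $\bar P$ to $\nu$ and $\bar M$ to $\pi$. By data processing and convexity,
\begin{align*}
\KL(\nu\,\Vert\,\pi)\le\KL(\bar P\,\Vert\,\bar M)&\le\log\frac1{\pi(\cN)}+\sup_{x\in\cN}\KL\{\N(h,\Gamma)\,\Vert\,\N(0,W_x)\}\\
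&\le Ck+\tfrac12\log\det\Gamma^{-1}.
\end{align*}
The variational formula for relative entropy gives $\kappa\,Ec(x)\le\KL(\nu\,\Vert\,\pi)+1=o(n)$. Hence there is a sequence $k'=o(n)$ with $P\{c(x)>k'\}\to0$.

\emph{(b) The cost.} Since $N\ge\operatorname{tr}\Gamma\ge N-\log\det\Gamma^{-1}$, we have $\norm\xi_2^2/n\to1$ in probability. Let $\mathcal F$ be an event of probability tending to one on which $\norm\xi_2^2=n\{1+o(1)\}$ and the bounds in the proof of Lemma \ref{lem:noise} hold. On $\mathcal F$ we have $\norm u_x^2\le\norm\xi_2^2+Ck$ for $x\in\cN$. Thus
\[
\norm\xi_2^N\int_{\cN}L\,\dd\pi\ge e^{-Ck}.
\]
Now let $x$ have active set $T$ and $c(x)\le k'$, so that $k_T\le\bar c(x)=o(n)$. Since $P_Th=h$,
\[
\norm u_x^2\ge(1-2/n)\big(\norm\xi_2^2-\norm{P_T\xi}_2^2\big).
\]
With $\iota=\kappa/8$, it follows that on $\mathcal F$, for large $n$,
\[
\norm\xi_2^NL(x)\le C\exp\{(1+\iota)\norm{P_T\xi}_2^2/2\}\le C\exp\{(1-\iota)\norm{P_T\xi}_2^2/2+3\iota k_T\}.
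\]
The expectation of the right side is at most $C\iota^{-(|T|+1)/2}e^{3\iota k_T}\le Ce^{\kappa\bar c(x)/2}$ for large $p$. Since $\int e^{\kappa c}\,\dd\pi\le e$,
\[
E\big[1_{\mathcal F}\,\Lambda\{Mk<c(x)\le k'\mid u\}\big]\le Ce^{Ck}p^{\kappa/2}e^{-\kappa Mk/2}.
\]
As $k\ge\log p$, this tends to zero for a large constant $M$.

\emph{(c) The fit.} Suppose that $c(x)\le Mk$ and $\norm h_x^2>M'k$, with $M'$ a sufficiently large constant. On $\mathcal F$, Lemma \ref{lem:noise} gives $\norm u_x^2\ge\norm\xi_2^2+M'k/2$. Since $k=o(n)$, we get $\norm\xi_2^NL(x)\le e^{-M'k/5}$. The posterior mass of such $x$ is therefore at most $e^{Ck-M'k/5}$, which tends to zero. For the remaining $x$ with $c(x)\le Mk$, Lemma \ref{lem:noise} gives $\norm u_x^2=\norm\xi_2^2+O(k)$. \qed

\subsection*{Proof of Lemma \ref{lem:gain}}

For $s>0$, the convolution of $G$ with the uniform law on $[s,2s]$ has density $G([x-2s,x-s])/s$ at $x$. We claim that this is at most $g(x)/\{sg(3s)\}$. For $x\le3s$, the density is at most $1/s$ and $g(x)\ge g(3s)$. For $x>3s$, it is at most $g(x-2s)$, and log-convexity gives
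\[
\frac{g(x-2s)}{g(x)}\le\frac{g(s)}{g(3s)}\le\frac1{sg(3s)} .
\]

Let $T$ be the support of $z$. Let $t_j$ be independent and uniform on $[z_j/4,z_j/2]$ for $j\in T$, and zero otherwise. By the claim, if $x\sim\pi$ then the law of $x+t$ has density at most $\prod_{j\in T}4/\{z_jg(z_j)\}$ with respect to $\pi$. Moreover,
\[
\det(W_x)^{-1/2}\norm u_{x+z/4}^{-N}\le L(x+t)\prod_{j\in T}(1+nz_j)^{1/2}.
\]
Integrating over $x$ and $t$ gives \eqref{eq:dom}, because $4(1+nz_j)^{1/2}\le p(1+z_j)$ for $p\ge16$.

Call $z$ dyadic if its coordinates lie in $\{0,\delta,2\delta,4\delta,\dots\}$. For large $p$,
\[
\sum_{z\text{ dyadic}}e^{-2c(z)}\le\Big\{1+p^{-2}\sum_{i\ge0}(1+2^i\delta)^{-2}\Big\}^p\le e .
\]
By \eqref{eq:dom}, the posterior mean of $(\norm u_x/\norm u_{x+z/4})^N$ is at most $e^{c(z)}$. Markov's inequality and a union bound show that, with posterior probability at least $1-e/p$, this variable is at most $pe^{3c(z)}$ for every dyadic $z$. Since $\log s\ge1-1/s$, we then have
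\[
\norm u_x^2-\norm u_{x+z/4}^2\le6\bar c(z)\norm u_x^2/N\qquad\text{for every dyadic }z .
\]

For general $z$, let $z^\circ$ be its active part, and round $z^\circ$ down to a dyadic vector $z'$. Then $z^\circ\le8(z'/4)$ and $c(z')\le2c(z)$. By concavity, the gain from $z^\circ$ is at most eight times the gain from $z'/4$. Finally, $W_{x+z}\preceq(1+1/n)W_{x+z^\circ}$, so the inactive part adds at most $\norm u_x^2/n$ to the gain. \qed

\subsection*{Proof of Lemma \ref{lem:maurey}}

Let $b^*$ attain $\cS(h)$, and put $t=\sqrt{(\log p)/n}\le H$. Set $b_j=b_j^*$ if $|b_j^*|\ge t$. Independently for the other $j$, set $b_j=t\operatorname{sign}(b_j^*)$ with probability $|b_j^*|/t$, and $b_j=0$ otherwise. Let $b'=b^*-b$, which has mean zero.

A coordinate of the first kind contributes $\log p$ to the left side of the claimed inequality. One of the second kind contributes in expectation at most $|b_j^*|\sqrt{n\log p}$ to each of the first two terms, and at most twice that to the third. Hence some realization satisfies the bound. \qed

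\subsection*{Proof of Corollary \ref{cor:lin}}

We have $F\vartheta=(a^\T\vartheta/a_j)\,d+3\sum_{l\ne j}\vartheta_lX_l$. Let $u=a_j\Xi^{-1}a/(a^\T\Xi^{-1}a)$, so that $a^\T u=a_j$. The same identity gives
\[
d=-3\sum_{l\ne j}u_lX_l+Fu .
\]
Since $\Xi u$ is proportional to $a$, the Gaussian vector $Fu$ is uncorrelated with $X$, hence independent of it. Its entries have variance $\omega_0^2=a_j^2/(a^\T\Xi^{-1}a)$. By the Cauchy--Schwarz inequality, $3|u_l|/\omega_0\le3\{(\Xi^{-1})_{ll}\}^{1/2}\le H$.

The entries of $X$ have variance at most $4/9$, so $\max_l\norm{X_l}_2^2\le n$ with probability tending to one. Theorem \ref{thm:main} now applies conditionally on $X$, with $\theta_0=a^\T\vartheta/a_j$. \qed

\subsection*{Proof of Proposition \ref{prop:lower}}

Let $x$ denote twice a row of $X$. Under $P_0$, let the rows $(x,d_i,y_i)$ be standard Gaussian, which corresponds to $\theta_0=0$ and $\sigma_0=\omega_0=1$. Fix $w\in\{(1,1),(1,0),(0,1)\}$ and an integer $1\le s\le p^{1/2-\eta}$, and put
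\[
\zeta=\min\{\eta s\log p/(4n),\ 1/8\}.
\]
For a set $T$ of size $s$, let $b_T=\sqrt{\zeta/s}\,1_T$. Let $P_T$ differ from $P_0$ only in that the covariance between $x$ and $(d_i,y_i)$ is $b_Tw^\T$.

For centred Gaussian densities with covariances $I$, $I+\Delta_1$ and $I+\Delta_2$, we have $\int p_1p_2/p_0=\det(I-\Delta_1\Delta_2)^{-1/2}$. Hence
\[
\int\frac{\dd P_T\,\dd P_{T'}}{\dd P_0}=\big(1-\norm w_2^2\,b_T^\T b_{T'}\big)^{-n}\le\exp(4n\,b_T^\T b_{T'})\le p^{\eta|T\cap T'|}.
\]
For independent uniform $T$ and $T'$, the mean of the right side is at most $(1+sp^{\eta-1})^s\le\exp(p^{-\eta})$. So the uniform mixture of the $P_T$ merges with $P_0$ in total variation.

The law $P_T$ belongs to $\Theta$ in each of the following cases, with parameters that do not depend on $T$ except through $\beta$ and $\gamma$.
\begin{itemize}
\item For $w=(1,1)$ and $s=\min(s_\beta,s_\gamma)$, we have $\gamma=2b_T$, $\beta=2b_T/(1-\zeta)$, $\theta_0=-\zeta/(1-\zeta)$, $\omega_0^2=1-\zeta$ and $\sigma_0^2=(1-2\zeta)/(1-\zeta)$.
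\item For $w=(1,0)$ and $s=s_\gamma$, we have $\gamma=2b_T$, $\beta=0$, $\theta_0=0$, $\omega_0^2=1-\zeta$ and $\sigma_0=1$.
\item For $w=(0,1)$ and $s=s_\beta$, we have $\gamma=0$, $\beta=2b_T$, $\theta_0=0$, $\omega_0=1$ and $\sigma_0^2=1-\zeta$.
\end{itemize}
If $\tilde\theta$ is as stated, then $\N(\sqrt n\theta_0,\sigma_0^2/\omega_0^2)$ must approach $\N(0,1)$ in each case. The first case forces $\sqrt n\zeta\to0$, and the other two force $\zeta\to0$. These are the conditions \eqref{eq:frontier}. The first case also shows that no estimator has error $o_P(\zeta)$ uniformly, which is the last claim. \qed

\subsection*{Proof of Proposition \ref{prop:plain}}

We may take $\theta_0=0$. Repeat part (a) of the proof of Lemma \ref{lem:contr} for Stage 2, with $\Gamma=I$ and with $\cN$ the set where no coordinate is active. Since $\pi(\cN)\ge1/4$, it gives
\[
Ec(\phi)\le C(1+\norm f_2^2)=o(\log p).
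\]
An active coordinate costs at least $\log p$, so with probability tending to one there is none. In that case $I\preceq\Sigma_\phi\preceq(1+1/n)I$. Consequently $q=2n\{1+o_P(1)\}$, $R=O_P(n)$ and $D=\sqrt n(\log p)^{1/4}+O_P(\sqrt n)$. By \eqref{eq:t}, the posterior probability of $\{\theta\le0\}$ tends to zero, so the interval excludes $\theta_0$ with probability tending to one. \qed

\end{document}
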